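\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}
\newcommand{\pf}{\noindent\underline{\textbf{Proof:}} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\CH}{\mathcal{CH}}
\newcommand{\cH}{\mathcal H}
\newcommand{\Gg}{G^{\mathrm{geo}}}
\newcommand{\bP}{\mathbf P}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Riemann--Roch for Deligne--Mumford Stacks\\ through Finite Flat Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of To\"en's Grothendieck--Riemann--Roch theorem for
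Deligne--Mumford stacks, including singular stacks, higher $G$-theory and
non-representable proper morphisms. A finite flat cover by a scheme provides an
explicit idempotent in $K_0$. With it, the Riemann--Roch transformation is
defined by one formula, and its properties reduce to the case of schemes.

\medskip
\noindent\textbf{Keywords:} Deligne--Mumford stacks, Riemann--Roch theorem,
finite flat covers.
\end{abstract}

\tableofcontents

\section{Introduction}

A vector bundle on a Deligne--Mumford stack carries a representation of the
automorphism group of each point. Its Euler characteristic depends on these
representations, and ordinary rational cohomology does not see them. To\"en showed
that the Grothendieck--Riemann--Roch theorem is restored if the cohomology of a stack
$F$ is replaced by that of its inertia stack $I_F$ \cite[Thm.~4.10]{t}. Our purpose
is to give a short proof of that theorem.

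The original proof rests on descent theorems for $G$-theory spectra, Vistoli's
theorem for finite group actions \cite{vi}, Chow envelopes, deformation to the
normal cone on stacks, and alterations. It treats smooth stacks first and reaches
singular ones through simplicial envelopes; see also \cite{t2}. Edidin and Graham
\cite{eg2} developed another approach, by non-abelian localization for a presentation
$[X/G]$. Krishna and Sreedhar \cite{ks} carried it, over $\mathbf C$, to higher Chow
groups and all proper morphisms, which they factor into a relative moduli map and a
representable map. For tame Artin stacks, see the theses of Schadeck \cite{sc}, who
follows a strategy of Vistoli, and of Sala \cite{sa}. Common to these works is an
identification of the $G$-theory of $F$ with a ``geometric part'' \cite{vv} of the
$G$-theory of an inertia stack. We use this identification too (Theorem~\ref{dev}),
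and claim no novelty for its statement.

Our starting point is that the geometric part can be written down. By Kresch and
Vistoli \cite{kv}, each stack $X$ in question has a finite flat cover $f:Z\to X$ by a
quasi-projective scheme. Such covers were already used by Mumford \cite{mu} for
intersection theory. The class
$$e_X=f_*\big((f^*f_*1)^{-1}\big)$$
is an idempotent, and it cuts out the image of $G_*(Z)$ in $G_*(X)$. Now take
$X=I_F$. Let $\pi:I_F\to F$ be the projection, and let $\rho$ be To\"en's operator,
which multiplies each eigensheaf of the tautological automorphism by its eigenvalue.
We define the Riemann--Roch transformation by
$$\tau_F(\pi_*\rho^{-1}f_*w)=f_*\tau_Z(w),\qquad w\in G_*(Z),$$
where $\tau_Z$ is Gillet's transformation for schemes \cite{g}. Covariance is then
formal, and there is no need to distinguish smooth from singular stacks, or
representable from non-representable morphisms. Besides standard facts, the proof uses
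the theorems of Kresch--Vistoli and of Gillet, Quillen's localization sequence, and
characters of finite groups. From \cite{t} we take only definitions.

\medskip
Section 2 fixes notation. Section 3 studies $e_X$ and proves that
$\pi_*\rho^{-1}$ is a bijection from the geometric part of $G_*(I_F)$ onto $G_*(F)$.
Section 4 states and proves the theorem. There the Todd class is found by sliding the
cover $Z$, inside a vector bundle, to the locus where the stack is a scheme. The
appendix checks three points about the underlying cohomology theory, so that the
reader need not take them on trust.

\section{Conventions and Notation}

The field $k$ contains the group $\mu_\infty$ of all roots of unity of $\bar k$. We fix
an embedding $\mu_\infty\subset\mathbf C^*$ and put $\Lambda=\mathbf Q(\mu_\infty)$.
A \emph{scheme} is a quasi-projective $k$-scheme. A \emph{stack} is a separated
Deligne--Mumford stack of finite type over $k$ whose automorphism groups have order
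invertible in $k$. Points are $\bar k$-points.

\subsection{Algebraic Stacks}\label{stacks}

The inertia stack $I_F$ classifies pairs $(x,g)$ with $g\in\Aut(x)$. The automorphism
group of $(x,g)$ is the centralizer $C_g$ of $g$. The projection $\pi:I_F\to F$ is
finite and unramified, and a morphism $\varphi$ induces a morphism $I\varphi$ of
inertia stacks. For a finite group $\Gamma$ we have
$I_{[U/\Gamma]}=\coprod_h[U^h/C_h]$, with one term for each conjugacy class. Every
stack is \'etale locally such a quotient. Hence if $F$ is smooth, so is $I_F$, and
$\pi$ has a conormal bundle $N^\vee$.

A nonempty reduced stack has a nonempty open substack $F_0$ over which $\pi$ is
\'etale, and which is a gerbe over an integral affine scheme $S$. This gerbe is
\'etale locally trivial. After shrinking $S$, there is therefore a finite \'etale
surjection $S'\to S$, with $\cO_{S'}$ free over $\cO_S$, such that
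$F_0\times_SS'\simeq S'\times B\Gamma$.

\begin{df}
A \emph{cover} of a stack $X$ is a finite flat surjection $Z\to X$ from a scheme.
The class of stacks having a cover is denoted by $\cC$. As in \cite{t}, $\CH$ is the
class of stacks with quasi-projective moduli space on which every coherent sheaf is a
quotient of a vector bundle.
\end{df}

Kresch and Vistoli prove that a separated Deligne--Mumford stack of finite type over a
field has a cover if it is a quotient stack with quasi-projective moduli space
\cite[Thm.~2.1]{kv}. The stacks of $\CH$ are quotient stacks
\cite[Thm.~2.14]{ehkv}. Thus $\CH\subset\cC$.

If $X\in\cC$ and $X'\to X$ is a projective bundle, or is representable and
quasi-finite, then a cover of $X$ pulls back to a cover of $X'$. So all the stacks
constructed below lie in $\cC$. An algebraic space in $\cC$ is a quasi-projective
scheme: it is a scheme by SGA~3, V.4.1, and the norm of an ample line bundle on a cover
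is ample by EGA~II, 6.6.1. From now on all stacks belong to $\cC$.

\subsection{$K$-Theory}

We write $K_*(X)$ and $G_*(X)$ for the $K$-groups of vector bundles and of coherent
sheaves, \emph{always tensored with $\Lambda$}. We use the $K_*$-module structure on
$G_*$, proper direct images, the projection formula, flat base change and the
localization sequence \cite{q,tt}. On a scheme $Z$, an element of $K_0(Z)$ of rank zero
is nilpotent \cite[V, \S3]{fl}. Hence an element of nowhere vanishing rank is a unit.

The \emph{character} of $a\in K_0(X)$ is the function $\chi_a(x,\gamma)$ giving the
trace of $\gamma\in\Aut(x)$ on the fibre $a_x$, the eigenvalues being read in
$\Lambda$. Characters are compatible with products and inverse images.

\section{$G$-Theory of Deligne--Mumford Stacks}

\subsection{The Geometric Part}

Let $f:Z\to X$ be a cover. The vector bundle $f_*\cO_Z$ has positive rank everywhere,
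so we may put
$$u=(f^*f_*1)^{-1}\in K_0(Z),\qquad e_X=f_*u\in K_0(X),\qquad \Gg_*(X)=e_XG_*(X).$$

\begin{prop}\label{geo}
\begin{enumerate}
\item The class $e_X$ is idempotent and independent of $f$. Its inverse image on any
scheme is $1$. If $h:X'\to X$ is representable and quasi-finite, then $h^*e_X=e_{X'}$.
\item $\Gg_*(X)=f_*G_*(Z)$, and this group contains $g_*G_*(S)$ for every proper
morphism $g:S\to X$ from a scheme.
\item If $f_*w=0$, then $w=p_{1*}v-p_{2*}v$ for some $v\in G_*(Z\times_XZ)$.
\item $\chi_{e_X}(x,\gamma)$ is $1$ if $\gamma=1$, and $0$ otherwise.
\end{enumerate}
\end{prop}

\pf (1) Write $e=e_X$. The projection formula gives
$e\cdot f_*1=f_*(u\cdot f^*f_*1)=f_*1$. On a scheme over $X$ the class $f_*1$ becomes
a unit, so $e$ becomes $1$. If $e'=f'_*u'$ comes from any cover, then
$ee'=f'_*(f'^*e\cdot u')=e'$. By symmetry $ee'=e$. So $e=e'$ and $e^2=e$. The last
assertion follows by pulling back the cover along $h$.

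(2) We have $ey=f_*(u\cdot f^*y)$, and $e\cdot g_*w=g_*(g^*e\cdot w)=g_*w$.

(3) Take $v=p_2^*u\cdot p_1^*w$. Then $p_{1*}v=(f^*f_*u)\cdot w=w$, and
$p_{2*}v=u\cdot f^*f_*w=0$.

(4) As $Z$ is a scheme, $\Aut(x)$ permutes freely the points of the fibre of $f$ over
$x$. So the fibre at $x$ of the direct image of a vector bundle is a multiple of the
regular representation. Finally $e$ has rank $1$, by (1). \epf

\subsection{The D\'evissage Theorem}

Every quasi-coherent sheaf on $I_F$ has a tautological automorphism, given by $g$ at
the point $(x,g)$. Its order is bounded and invertible in $k$. So the category of
these sheaves is a finite product of subcategories, on each of which the automorphism
is a scalar $\zeta\in\mu_\infty$. Let $\rho$ be the automorphism of $K_*(I_F)$ and of
$G_*(I_F)$ which is multiplication by $\zeta$ on the corresponding summand. It
respects products. The functors $I\varphi^*$ preserve $\zeta$, hence so do their right
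adjoints and the derived functors of these. Therefore $\rho$ commutes with
$I\varphi^*$ and $I\varphi_*$.

Put $\theta=\rho^{-1}e_{I_F}$. It is an idempotent, and $\theta w=w$ for
$w\in\rho^{-1}\Gg_*(I_F)$. Since
$\chi_{\rho^{-1}a}((x,g),\gamma)=\chi_a((x,g),\gamma g^{-1})$, Proposition~\ref{geo}(4)
gives
\begin{equation}\label{char}
\chi_\theta((x,g),\gamma)=1\ \text{ if }\gamma=g,\qquad
\chi_\theta((x,g),\gamma)=0\ \text{ otherwise.}
\end{equation}
Define
$$T_F=\pi_*\rho^{-1}:\Gg_*(I_F)\longrightarrow G_*(F).$$
By the projection formula,
\begin{equation}\label{mod}
a\cdot T_F(y)=T_F(\rho\pi^*a\cdot y)\qquad\text{for }a\in K_*(F).
\end{equation}

\begin{thm}\label{dev}
The map $T_F$ is bijective.
\end{thm}

\pf Let $F_1\subset F$ be a closed substack with open complement $F_2$. Then
$I_{F_j}=\pi^{-1}(F_j)$, and $e_{I_F}$ restricts to $e_{I_{F_j}}$. The operators
$e_{I_F}$, $\rho^{-1}$ and $\pi_*$ are linear combinations of maps induced by exact
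functors which commute with direct image from $F_1$ and restriction to $F_2$. So they
are compatible with localization sequences. The image of an idempotent acting on an
exact sequence is exact. By the five lemma, the theorem for $F_1$ and $F_2$ implies
the theorem for $F$.

By noetherian induction we may thus assume that $F$ is reduced, and then replace it by
a nonempty open substack. By \S\ref{stacks}, we may assume that $F$ is a gerbe over
$S$ and that $F'=F\times_SS'$ is $S'\times B\Gamma$. Let $q$ denote the projections
$F'\to F$ and $I_{F'}=I_F\times_SS'\to I_F$. Both $q^*$ and $q_*$ commute with $e$,
$\rho$ and $\pi_*$, and $q_*q^*$ is multiplication by the degree of $S'\to S$. So
$T_F$ is a retract of $T_{F'}$, and we may assume $F=S\times B\Gamma$.

The algebra $k[\Gamma]$ is a product of matrix algebras over $k$. Hence
$G_*(F)=G_*(S)\otimes R(\Gamma)$, where $R(\Gamma)$ is the space of $\Lambda$-valued
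class functions. Likewise $G_*(I_F)=\bigoplus_hG_*(S)\otimes R(C_h)$, the sum being
over representatives of the conjugacy classes. On the summand indexed by $h$, the class
$e$ is the function $\delta_1$ on $C_h$, the operator $\rho^{-1}$ takes $\delta_1$ to
$\delta_h$, and $\pi_*$ is induction. Now $\mathrm{Ind}_{C_h}^\Gamma\delta_h$ is the
indicator function of the conjugacy class of $h$. These functions form a basis of
$R(\Gamma)$. \epf

\begin{cor}\label{van}
An idempotent $\eta\in K_0(Y)$ with zero character annihilates $G_*(Y)$.
\end{cor}

\pf Let $f:Z\to I_Y$ be a cover. Every element of $G_*(Y)$ is of the form
$T_Y(f_*w)$, and $\eta\cdot T_Y(f_*w)=T_Yf_*(f^*\rho\pi^*\eta\cdot w)$ by (\ref{mod}).
The rank of $\rho\pi^*\eta$ at a point $(y,\gamma)$ is $\chi_\eta(y,\gamma)=0$. So
$f^*\rho\pi^*\eta$ is both idempotent and nilpotent, hence zero. \epf

\subsection{Functoriality}

\begin{prop}\label{fun}
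Let $\varphi:F'\to F$ be a morphism.
\begin{enumerate}
\item If $\varphi$ is proper, $I\varphi_*$ preserves geometric parts and
$\varphi_*T_{F'}=T_FI\varphi_*$.
\item If $\varphi$ is representable and \'etale, $I\varphi^*$ preserves geometric parts
and $\varphi^*T_F=T_{F'}I\varphi^*$.
\end{enumerate}
\end{prop}

\pf (1) Use Proposition~\ref{geo}(2), the relation $\pi\circ I\varphi=\varphi\circ\pi$,
and the fact that $\rho$ commutes with $I\varphi_*$.

(2) The stack $Y=I_F\times_FF'$ classifies pairs $(x',g)$ with $g\in\Aut(\varphi x')$.
The diagonal of $\varphi$ is open and closed, so $Y=I_{F'}\sqcup Y'$, where $Y'$ is the
locus on which $g\notin\varphi(\Aut x')$. In particular $I\varphi$ is representable and
\'etale, and it preserves $e$. For $y\in\Gg_*(I_F)$, flat base change gives
$$\varphi^*T_F(y)=p_{2*}\big(p_1^*\theta\cdot p_1^*\rho^{-1}y\big).$$
The part $I_{F'}$ of $Y$ contributes $T_{F'}(I\varphi^*y)$. On $Y'$ the idempotent
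$p_1^*\theta$ has zero character, by (\ref{char}). So $Y'$ contributes nothing, by
Corollary~\ref{van}. \epf

Let $F\in\CH$ be smooth. Every coherent sheaf $E$ on $I_F$ is a quotient of
$\pi^*\pi_*E$, hence of a vector bundle. So $K_0=G_0$ for both $F$ and $I_F$. Put
$$\alpha_F=\rho\big(\lambda_{-1}N^\vee\big)\in K_0(I_F),\qquad\text{where }
\lambda_{-1}=\textstyle\sum_j(-1)^j\wedge^j.$$
The following is a form of the self-intersection argument of Thomason \cite{th} and
Edidin--Graham \cite{eg2}.

\begin{prop}\label{self}
If $F\in\CH$ is smooth, then $\alpha_F\cdot T_F^{-1}(1)=e_{I_F}$.
\end{prop}

\pf The stack $J=I_F\times_FI_F$ classifies triples $(x,g,h)$. As $\pi$ is finite and
unramified, $J$ is the disjoint union of the diagonal and of the locus $J'$ where
$g\ne h$. The sheaves $\mathcal T_j=\Tor_j^{\cO_F}(\cO_{I_F},\cO_{I_F})$ are coherent
on $J$. On the diagonal they are $\wedge^jN^\vee$, because $\pi$ is \'etale locally a
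regular immersion. For a vector bundle $W$ on $I_F$, the homology sheaves of
$L\pi^*\pi_*W$ are $p_{1*}(\mathcal T_j\otimes p_2^*W)$. Thus, with
$t=\sum_j(-1)^j[\mathcal T_j|_{J'}]$,
$$\pi^*\pi_*w=\lambda_{-1}N^\vee\cdot w+p_{1*}(p_2^*w\cdot t)
\qquad\text{for all }w\in K_0(I_F).$$
Take $w=\rho^{-1}T_F^{-1}(1)$, so that $\pi_*w=1$ and $\theta w=w$. Multiplying by
$\theta$ gives
$$\theta=\lambda_{-1}N^\vee\cdot w+
p_{1*}\big(p_1^*\theta\cdot p_2^*\theta\cdot p_2^*w\cdot t\big).$$
On $J'$ the idempotent $p_1^*\theta\cdot p_2^*\theta$ has zero character by
(\ref{char}), since an automorphism cannot equal both $g$ and $h$. So the last term
vanishes, by Corollary~\ref{van}. Now apply $\rho$. \epf

\section{The Grothendieck--Riemann--Roch Theorem}

\subsection{Cohomology of Algebraic Stacks}

Fix a cohomology theory with direct images in the sense of \cite[\S4.1]{t}, which
follows Gillet \cite{g}. It consists of cohomology spectra $\cH^i$ and homology spectra
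$\cH'_i$ on schemes, indexed by a weight $i$. We take them with rational coefficients
and satisfying \'etale descent. The examples in \cite{t} are the Gersten complexes,
de Rham cohomology and Bloch's complexes.

For a stack $X$, let $H(X)$ and $H'(X)$ be the hypercohomology of these spectra on the
\'etale site of $X$, in all degrees and weights, tensored with $\Lambda$. As in
\cite{g}, we allow infinite sums over the weights. The values of $\tau_F$ will be
direct images of values of Gillet's transformation, so they are finite sums whenever
the latter are. The following properties hold on schemes and pass to stacks by descent.

\begin{itemize}
\item $H(X)$ is a ring, contravariant in $X$, and $H'(X)$ is an $H(X)$-module. Homology
has direct images for representable proper morphisms and inverse images for
representable \'etale ones. The projection formula, \'etale base change and the
localization sequence hold.
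\item For smooth $X$ we have Poincar\'e duality $H(X)=H'(X)$, compatible with products
and \'etale inverse images.
\item The projective bundle formula holds. There are Chern classes, a Chern character
$\ch:K_*(X)\to H(X)$ and Todd classes $\td$, compatible with inverse images and
satisfying the usual identities.
\item A class which is a unit on an \'etale atlas is a unit, because multiplication by
it is a local equivalence of sheaves.
\end{itemize}

The statement of the theorem also involves the direct image in homology under a
non-representable proper morphism $\varphi:X\to X'$. It is defined in such a way that
\begin{equation}\label{push}
\varphi_*g_*=(\varphi g)_*\qquad\text{for every proper $g:S\to X$ from a scheme.}
\end{equation}
We use nothing else about it. The construction is given in Proposition~\ref{a1}.

Finally, Chern classes must be normalized against direct images. Let $V$ be a vector
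bundle on a smooth stack $X$. Let $P=\bP(V\oplus\cO)$ be its projective completion,
$s:X\to P$ the zero section, and $Q$ the universal quotient bundle. Then $s^*Q=V$, and
$s(X)$ is the zero locus of a regular section of $Q$.

\begin{hyp}\label{norm}
$s_*1=c_{\mathrm{top}}(Q)$ in $H(P)$.
\end{hyp}

This normalization is implicit in \cite{t}, where Gillet's argument is applied to
stacks. It costs no generality, since it is a consequence of Theorem~\ref{GRR}: apply
(1) and (3) to $s$, restrict to the component $P$ of $I_P$, and keep the term of lowest
weight. It holds in all three examples (Proposition~\ref{a2}).

\begin{thm}[{Gillet \cite[Thm.~4.1]{g}}]\label{gil}
For schemes $Z$ there are linear maps $\tau_Z:G_*(Z)\to H'(Z)$ which commute with proper
direct images, satisfy $\tau_Z(aw)=\ch(a)\tau_Z(w)$ for $a\in K_*(Z)$, and satisfy
$\tau_Z(1)=\td(T_Z)$ when $Z$ is smooth.
\end{thm}

These maps also commute with \'etale inverse images (Proposition~\ref{a3}). Here and
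below, $\td(T_X)$ is the Todd class of the tangent bundle of $X$.

\begin{df}[To\"en]
The homology of $F$ with coefficients in representations is
$H^{rep}_\bullet(F)=H'(I_F)$, on which a morphism $\varphi$ acts through $I\varphi$.
For $x\in K_*(F)$ put $\Ch(x)=\ch(\rho\pi^*x)$. For smooth $F\in\CH$ put
$$\Td(F)=\ch(\alpha_F)^{-1}\td(T_{I_F}).$$
\end{df}

That $\ch(\alpha_F)$ is a unit will come out of the proof.

\subsection{Proof of the Theorem}

\begin{thm}[Grothendieck--Riemann--Roch]\label{GRR}
For $F\in\CH$ there are $\Lambda$-linear maps $\tau_F:G_*(F)\to H^{rep}_\bullet(F)$
with the following properties.
\begin{enumerate}
\item They commute with direct images under all proper morphisms.
\item They commute with inverse images under representable \'etale morphisms.
\item If $F$ is smooth, $\tau_F(x)=\Ch(x)\Td(F)$ for all $x\in K_*(F)$.
\item $\tau_F(xy)=\Ch(x)\tau_F(y)$ for all $x\in K_*(F)$ and $y\in G_*(F)$.
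\item If $F$ is a scheme, $\tau_F$ is Gillet's transformation.
\end{enumerate}
\end{thm}

(The words ``morphism of $\Lambda$-algebras'' in \cite{t} are to be read as
``$\Lambda$-linear map'', since $G_m(F)$ is not an algebra.) We first treat the
geometric part.

\begin{lem}\label{sig}
For $X\in\cC$ there is a unique linear map $\sigma_X:\Gg_*(X)\to H'(X)$ such that
\begin{equation}\label{def}
\sigma_X(g_*w)=g_*\tau_S(w)
\end{equation}
for every proper $g:S\to X$ from a scheme. These maps commute with proper direct images
and representable \'etale inverse images, and $\sigma_X(ay)=\ch(a)\sigma_X(y)$ for
$a\in K_*(X)$.
\end{lem}

\pf Choose a cover $f:Z\to X$ and put $\sigma_X(f_*w)=f_*\tau_Z(w)$. This is well
defined by Proposition~\ref{geo}(2) and (3), since
$$f_*\tau_Z(p_{1*}v-p_{2*}v)=(f_*p_{1*}-f_*p_{2*})\tau_{Z\times_XZ}(v)=0.$$
Given $g$, let $f'$ and $g'$ be the projections of $S'=S\times_XZ$ to $S$ and $Z$. Then
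$f'$ is a cover and $e_S=1$, so every $w\in G_*(S)$ is of the form $f'_*w'$. Hence
$$\sigma_X(g_*w)=f_*\tau_Z(g'_*w')=g_*f'_*\tau_{S'}(w')=g_*\tau_S(w).$$

For proper $\varphi:X\to X'$, formulas (\ref{def}) and (\ref{push}) give
$$\sigma_{X'}(\varphi_*f_*w)=(\varphi f)_*\tau_Z(w)=\varphi_*\sigma_X(f_*w).$$
For representable \'etale $\varphi:X'\to X$, let $f':Z'\to X'$ be the induced cover and
$\psi:Z'\to Z$ the projection. Then $\varphi^*f_*=f'_*\psi^*$ in both theories, and
$\psi^*$ commutes with $\tau$. Finally,
$\sigma_X(a\cdot f_*w)=f_*\tau_Z(f^*a\cdot w)=\ch(a)f_*\tau_Z(w)$. \epf

The next proof borrows from \cite{eg1} the idea of looking at the part of a vector
bundle which is a scheme.

\begin{lem}\label{todd}
If $X\in\cC$ is smooth, then $\sigma_X(e_X)=\td(T_X)$.
\end{lem}

\pf Write $\sigma_X(e_X)=\td(T_X)\,\delta_X$ with $\delta_X\in H(X)$. By
Lemma~\ref{sig} and Theorem~\ref{gil}, $\delta_X$ restricts to $1$ on every scheme
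\'etale over $X$. In particular $\sigma_X(e_X)$ is a unit. Let $f:Z\to X$ be a cover.
We have $\sigma_X(e_X)=f_*\tau_Z(u)$, so the projection formula shows that
$f^*a=0$ implies $a\,\sigma_X(e_X)=0$, hence $a=0$. It is therefore enough to prove
$f^*\delta_X=1$.

Let $V=\mathrm{Spec}\,\mathrm{Sym}(f_*\cO_Z)$, a vector bundle on $X$, and let $P$, $s$,
$Q$ be as in Hypothesis~\ref{norm}. The surjection
$\mathrm{Sym}(f_*\cO_Z)\to f_*\cO_Z$ gives a closed immersion of $Z$ in $V$. Let
$i:Z\to P$ be the resulting morphism. We show that
$$f^*\delta_X=(sf)^*\delta_P=i^*\delta_P=1.$$

\noindent\underline{Step (a):} $\delta_X=s^*\delta_P$. The Koszul complex gives
$s_*e_X=\lambda_{-1}Q^\vee\cdot e_P$. Apply $\sigma_P$, and use the identity
$\ch(\lambda_{-1}Q^\vee)=c_{\mathrm{top}}(Q)\td(Q)^{-1}$. Since
$s^*T_P=T_X\oplus s^*Q$, Hypothesis~\ref{norm} gives
$$s_*\big(\td(T_X)\delta_X\big)=c_{\mathrm{top}}(Q)\td(Q)^{-1}\td(T_P)\delta_P
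=s_*\big(\td(T_X)s^*\delta_P\big).$$
The map $s_*$ is injective, because $s$ is a section of the proper morphism $P\to X$.

\medskip
\noindent\underline{Step (b):} $(sf)^*=i^*$ on $H(P)$. The morphisms $sf$ and $i$
define two sections of the projective bundle $P\times_XZ\to Z$, whose cohomology is
generated as an $H(Z)$-algebra by $c_1(\cO(1))$. Both morphisms factor through $V$,
on which $\cO(1)$ is trivial. So both sections send this generator to $0$.

\medskip
\noindent\underline{Step (c):} $i^*\delta_P=1$. The points of $P$ without nontrivial
automorphisms form an open substack $U$. It is an algebraic space in $\cC$, hence a
scheme, so $\delta_P|_U=1$. As $i$ is an immersion of a scheme, it factors through $U$.
\epf

\noindent\underline{\textbf{Proof of Theorem~\ref{GRR}:}} Using Theorem~\ref{dev}, put
$$\tau_F=\sigma_{I_F}\circ T_F^{-1}.$$
Properties (1) and (2) follow from Proposition~\ref{fun} and Lemma~\ref{sig}. Property
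(4) follows from (\ref{mod}) and Lemma~\ref{sig}. If $F$ is a scheme, then $I_F=F$, the
map $T_F$ is the identity, and $\sigma_F$ is Gillet's transformation by (\ref{def}).
This is (5).

Let $F$ be smooth. Applying $\sigma_{I_F}$ to Proposition~\ref{self} and using
Lemma~\ref{todd}, we get
$$\ch(\alpha_F)\,\tau_F(1)=\td(T_{I_F}).$$
The right side is a unit. So $\ch(\alpha_F)$ is a unit and $\tau_F(1)=\Td(F)$. Now (3)
is the case $y=1$ of (4). \epf

\subsection{Examples}

For proper $F$, let $\int_F$ be the direct image from $H^{rep}_\bullet(F)$ to
$H'(\mathrm{Spec}\,k)$. Properties (1) and (3) give the following.

\begin{cor}[Hirzebruch--Riemann--Roch]
If $F\in\CH$ is smooth and proper, then $\chi(F,E)=\int_F\Ch(E)\Td(F)$ for every
coherent sheaf $E$.
\end{cor}

For $F=B\Gamma$ and a representation $E$ with character $\chi_E$, the proof of
Theorem~\ref{dev} gives $T_F^{-1}(E)=\sum_h\chi_E(h)\,e_{BC_h}$. For the cover
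$\mathrm{Spec}\,k\to BC_h$ we have $u=1/|C_h|$. The corollary thus reads
$\dim E^\Gamma=\sum_h\chi_E(h)/|C_h|$.

\section{Appendix}

The three statements below concern only the cohomology theory and the case of schemes.
The first gives a meaning to part (1) of Theorem~\ref{GRR}. The construction is that
of \cite{t}, which follows Gillet's homological descent \cite{g3}.

\begin{prop}\label{a1}
The homology of stacks in $\cC$ has direct images under all proper morphisms,
satisfying {\rm(\ref{push})}.
\end{prop}

\pf Let $g:Z\to X$ be a proper morphism from a scheme. Call $g$ \emph{large} if $X$ has
a finite stratification by reduced substacks, each having a Galois \'etale covering by
a scheme $S$ such that $S\to X$ lifts to $Z$. The stack $X_{red}$ receives a finite,
surjective, generically \'etale morphism from a scheme \cite[Thm.~16.6]{lm}, which is
quasi-projective because it has a cover. Taking Galois closures and using noetherian
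induction, we see that large morphisms exist.

Let $C(g)$ be the homotopy colimit of the simplicial spectrum
$\cH'(Z\times_X\dots\times_XZ)$. For large $g$, the map $C(g)\to\cH'(X)$ is an
equivalence. Indeed, localization reduces this to the case where $X$ is a stratum.
Rational invariants of a finite group commute with homotopy colimits, so Galois descent
reduces it to $X=S$. Then $g$ has a section, which contracts the augmented simplicial
object.

For proper $\varphi:X\to X'$, the morphisms $Z\times_X\dots\times_XZ\to X'$ are proper
and representable. They define $\varphi_*:\cH'(X)\simeq C(g)\to\cH'(X')$. This map is
unchanged when $Z$ is replaced by $Z\sqcup Z'$, for any scheme $Z'$ proper over $X$.
Hence it is independent of $g$, is compatible with composition, satisfies
(\ref{push}), and agrees with the map of \cite{t}. \epf

\begin{prop}\label{a2}
Hypothesis~\ref{norm} holds if the complex of weight $0$ has no cohomology sheaves in
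negative degrees. This is the case in the three examples of \cite{t}.
\end{prop}

\pf When $X$ is a scheme, the formula is the term of lowest weight of
Theorem~\ref{gil} applied to $s$. In general, $Q$ has a nowhere vanishing section on
$P\setminus s(X)$, so $c_{\mathrm{top}}(Q)$ vanishes there. By localization,
$c_{\mathrm{top}}(Q)=s_*a$ with $a\in H(X)$ of degree and weight $0$. On an \'etale
atlas $s_*$ is injective, so $a$ restricts to $1$. By the assumption, classes of degree
and weight $0$ are sections of a sheaf. Hence $a=1$. \epf

\begin{prop}\label{a3}
Gillet's transformation commutes with inverse image under every \'etale morphism of
schemes $\varphi:Z'\to Z$.
\end{prop}

\pf The map $\tau_Z$ is defined by choosing any closed immersion of $Z$ in a smooth
scheme $M$, and multiplying the Chern character with supports in $Z$ by $\td(T_M)$
\cite[\S4]{g}. This construction is natural for \'etale morphisms $M'\to M$. So the
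proposition holds when $\varphi$ is the base change of such a morphism.

\medskip
\noindent\underline{Step (a):} $Z'$ is affine. There is a torsor $\widetilde M\to M$
under a vector bundle with $\widetilde M$ affine \cite[1.5]{j}. As $Z'$ is affine,
$Z'\to M$ lifts to $\widetilde M$, and then to a closed immersion of $Z'$ in
$W=\widetilde M\times\mathbf A^n$. Let $\mathcal J$ be its ideal. Since $Z'\to M$ is
unramified, $d:\mathcal J\to\Omega_{W/M}|_{Z'}$ is surjective. Since $W$ is affine,
some section of $\mathcal J\otimes T_{W/M}$ has the identity as its differential along
$Z'$. Its zero scheme $M'$ is \'etale over $M$ near $Z'$, by the Jacobian criterion.
Shrink $M'$ so that it is \'etale. The closed immersion $Z'\to M'\times_MZ$ of \'etale
$Z$-schemes is open, so it is an isomorphism after shrinking $M'$ again.

\medskip
\noindent\underline{Step (b):} General case. Choose a line bundle $L$ on $Z'$ and
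sections $l_0,\dots,l_n$ whose non-vanishing loci are affine and cover $Z'$. Let
$D\subset Z'\times\bP^n$ be defined by $\sum l_jt_j=0$. Its complement $A$ is affine,
being affine over the complement of an ample divisor in $\bP^n\times\bP^n$. Put
$\Phi=\varphi\times\mathrm{id}_{\bP^n}$. For $w\in G_*(Z)$, with inverse image
$\widetilde w$ on $Z\times\bP^n$, consider
$$b=\Phi^*\tau(\widetilde w)-\tau(\Phi^*\widetilde w)\in H'(Z'\times\bP^n).$$
Step (a), applied to $A\to Z\times\bP^n$ and to $A\to Z'\times\bP^n$, shows that
$b|_A=0$. So $b$ is a direct image from $D$.

On $D$, the $l_j$ define a nowhere vanishing section of $L\boxtimes\Omega^1(1)$. Hence
$$c=\lambda_{-1}\big(L\boxtimes\Omega^1(1)\big)
=\textstyle\sum_j(-1)^jL^{\otimes j}\boxtimes\Omega^j(j)$$
vanishes on $D$, and $\ch(c)\,b=0$ by the projection formula. Take the direct image of
this relation on $Z'$. Theorem~\ref{gil} and \'etale base change give
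$$0=\textstyle\sum_j(-1)^j\chi\big(\bP^n,\Omega^j(j)\big)\ch(L^{\otimes j})
\big(\varphi^*\tau(w)-\tau(\varphi^*w)\big).$$
The Euler characteristic is $1$ for $j=0$ and $0$ for $1\le j\le n$. Therefore
$\varphi^*\tau(w)=\tau(\varphi^*w)$. \epf

\end{document}
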